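\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,booktabs,parskip,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\ER}{\exists\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathbb E}

\title{Maximum Likelihood Phylogeny Is $\exists\mathbb R$-Complete:\\
Exact Complexity and Universality on Fixed and Inferred Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}

Maximum likelihood phylogeny chooses the branch lengths of a given tree
(Small ML), or the topology as well (Big ML), to maximize the probability
of an alignment. We prove that both problems are complete for the
existential theory of the reals, so neither is in $NP$ unless $NP=\ER$.
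The result holds for explicitly listed alignments under the symmetric
model on any fixed number of states, including the
Cavender--Farris--Neyman and Jukes--Cantor models. Hardness persists when
an HKY or GTR rate matrix is fitted too. The reduction is deterministic
and preserves the whole solution set: every nonempty compact
semialgebraic set is homeomorphic to the set of maximum likelihood trees
of some alignment. It also shows that comparing two topologies one
nearest-neighbor interchange apart is $\ER$-hard, and that their optimal
log likelihoods can differ by a doubly exponentially small amount.

\section{1. Introduction}

A maximum likelihood phylogeny is a tree, with a length on each branch,
under which an observed alignment is as probable as possible [1]. Two
long-standing questions about this estimator are how hard it is to compute
and how far it can be from unique. Searching over topologies is NP-hard
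[3,4]. Foroughmand-Araabi and Goliaei [2] recently showed that fitting the
lengths on a fixed topology has a polynomial-time approximation scheme,
and that finer approximation is hard under a randomized reduction. None of
these results places the problem in $NP$, because the optimal parameters
have no evident short description. On uniqueness, four-taxon examples show
that there can be two optima [6] or a continuum of them [7]. We answer
both questions by showing that likelihood maximization can simulate an
arbitrary bounded system of polynomial equations and inequalities exactly.

We work with the symmetric model on a fixed number $k\ge2$ of states. The
root state is uniform. An edge $e$ changes the state with probability
$p_e\in[0,(k-1)/k]$, and the new state is uniform among the others. The
case $k=2$ is the Cavender--Farris--Neyman (CFN) model, and $k=4$ is the
Jukes--Cantor model (JC69). An alignment is an explicit list of $M$
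columns $z^{(1)},\ldots,z^{(M)}$ with no missing entries. Its
\textbf{likelihood} under a tree with leaf distribution $P$ is
\[
\Lambda=\prod_{i=1}^M P(z^{(i)}).
\]
Let $\Lambda^\star(T)$ be the maximum over the edge probabilities of a
binary topology $T$. Given an alignment and a rational $\tau$,
\textbf{Small ML} asks whether $\Lambda^\star(T)\ge\tau$ for a supplied
$T$, and \textbf{Big ML} asks whether this holds for some $T$.

The class $\ER$ consists of the problems that reduce in polynomial time to
deciding whether a system of integer polynomial equations and inequalities
has a real solution. It satisfies $NP\subseteq\ER\subseteq PSPACE$, and
the first inclusion is commonly believed to be strict; see [10].

\subsection{1.1. Main results}

All three theorems hold for every fixed $k\ge2$. Reductions are
deterministic, many-one, and run in polynomial time.

\textbf{Theorem 1 (Exact complexity).} Small ML and Big ML are
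$\ER$-complete. Both remain $\ER$-hard when a rate matrix, shared by all
edges and started at stationarity, is also fitted from any family of
irreducible reversible matrices that contains the symmetric one.

For DNA, the second statement covers the K80, F81, HKY85, TN93, and GTR
models. The next theorem determines which sets of optima can occur. A set
is \textbf{semialgebraic} if it is a finite Boolean combination of
solution sets of polynomial inequalities. The optimal edge probabilities
on a topology always form a nonempty compact semialgebraic set. Up to
homeomorphism there is no other restriction.

\textbf{Theorem 2 (Universality).} For every nonempty compact
semialgebraic set $S$, there are an alignment and a topology $T$ whose set
of optimal parameter vectors is homeomorphic to $S$. Up to internal edges
of length zero, these are also the only optima over all topologies. If $S$
is defined by polynomial equations over $\mathbb Q$, then $T$ can be made
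the only optimal topology, with all optimal lengths positive and finite.
For every real algebraic number, some alignment has a unique optimal tree
whose edge probabilities generate a field containing that number.

The difficulty remains when only the topology is wanted. A
\textbf{nearest-neighbor interchange} (NNI) contracts one internal edge
and resolves the resulting vertex in a different way. It is the elementary
move of tree search.

\textbf{Theorem 3 (Comparing topologies).} It is $\ER$-hard to decide
whether a given topology is optimal. It is also $\ER$-hard to decide
whether $\Lambda^\star(T')\ge\Lambda^\star(T)$ for two topologies one NNI
apart. For every large $m$, some alignment with $O(m)$ taxa and $m^{O(1)}$
sites has a unique optimal topology $T$ and an NNI neighbor $T'$ with
\[
0<\ln\Lambda^\star(T)-\ln\Lambda^\star(T')<2^{-2^m}.
\]

Thus polynomially many digits of the optimal log likelihoods do not
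suffice to rank neighboring trees. This conclusion needs no complexity
assumption.

\subsection{1.2. Related work and complexity landscape}

Table 1 compares these theorems with the earlier results known to us.

\begin{center}
\small
\textbf{Table 1. Complexity and optima of maximum likelihood phylogeny.}

\medskip
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Problem} & \textbf{Earlier results} & \textbf{This paper}\\
\midrule
Small ML, CFN & PTAS; an FPTAS implies $RP=NP$ [2] & $\ER$-complete\\
Small ML, fixed $k\ge3$ & PTAS [2] & $\ER$-complete\\
Big ML, CFN and JC69 & NP-hard [3,4] & $\ER$-complete\\
Set of global optima & Two points [6]; a continuum [7] &
Any compact semialgebraic set\\
\bottomrule
\end{tabular}
\end{center}

The closest work is [2]. Its lower bound samples an alignment whose log
likelihood approximates a quadratic score for Clique. That paper leaves
open both a deterministic reduction and fixed-tree hardness for four
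states. Theorem 1 gives both for the exact problem. An approximation of
that kind cannot give $\ER$-hardness directly, since an infeasible
polynomial system can come doubly exponentially close to feasibility. We
therefore construct alignments whose likelihood has an exactly known upper
bound, with exactly known cases of equality. Our theorems are consistent
with the approximation scheme of [2] and give no new inapproximability
bound.

Fukami and Tateno [5] argued that the likelihood on a fixed tree has a
unique maximum. Steel [6] refuted this, and Chor, Hendy, Holland, and
Penny [7] found the continua mentioned above. Ho\c{s}ten, Khetan, and
Sturmfels [17] compute critical points algebraically for small trees. Dinh
and Matsen [8] prove a different universality statement: under the Kimura
two-parameter model, with all lengths but one prescribed, the rescaled log
likelihood can approximate any continuous function with a finite limit.
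Theorem 2 concerns the exact optima when every length and the topology are
free.

Several ingredients come from earlier work. Roch [3] and Chor and Tuller
[4] force short edges by adding constant columns. Clancy, Lyu, and Roch
[9] prove local concavity for short edges and model-generated data. We
need only a much cruder estimate, for edges of inverse-polynomial length.
Dinh and Matsen [8] cancel the information in a subtree by joining copies
with permuted states, and our neutral patterns adapt this idea to binary
trees with positive lengths. Universality theorems originate with Mn\"ev
[13]. Replacing multiplication by inversion is due to Abrahamsen,
Adamaszek, and Miltzow [11], and computing inside a narrow interval is a
standard device in this area [12].

\subsection{1.3. Proof overview}

The first step makes a chosen tree with short edges the unique global
optimum. This can be done while including any sufficiently rare extra
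columns, because small changes to the frequencies of the single-mutation
columns cancel their gradient exactly.

The second step creates free parameters. We replace a leaf by a clade of
very similar taxa, and allow those taxa to disagree only at sites where
the rest of the tree carries no information about their ancestor. The data
then determine the unrooted shape of the clade and its effect as a single
leaf, but not the point at which it is attached. Nesting this construction
twice gives a gadget with two free parameters and three outputs. One
output is always a fixed weighted mean of the other two.

The third step adds sites at which only two gadgets carry information.
Their contribution is largest exactly when the product of two outputs has
a prescribed value. Weighted means and inversion suffice for arithmetic.
The log likelihood splits into terms with separately known maxima, and all
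the maxima are attained together exactly at the solutions of the encoded
system.

\section{2. Model and notation}

The states are $0,\ldots,k-1$. A \textbf{weighted tree} is an unrooted
binary tree with labeled leaves and a parameter $\theta_e\in[0,1]$ on each
edge. The edge has length $t_e=-\ln\theta_e$, change probability
$p_e=(1-1/k)(1-\theta_e)$, and transition matrix
\[
K_{\theta_e}=\theta_eI+(1-\theta_e)\mathbf 1\mathbf 1^\top/k .
\]
Since $K_\theta K_{\theta'}=K_{\theta\theta'}$, we may subdivide edges and
speak of the state $X_s$ at any \textbf{point} $s$ of the tree. For the
same reason, rooted trees give the same leaf distributions. Two weighted
trees are \textbf{equivalent} if they coincide after their internal edges
of length zero are contracted.

A \textbf{pattern} assigns a state to every leaf. A \textbf{partial
pattern} may omit leaves; omissions occur only in the analysis. Write
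$P(z)$ for the probability of $z$. Permutations of the states act on
partial patterns and preserve $P$. For a measure $\mu$ on partial
patterns, let $\bar\mu$ be its average under this action, and put
\[
\LL_\mu(P)=\sum_z\mu(z)\ln P(z).
\]
Then $\LL_\mu=\LL_{\bar\mu}$ on weighted trees.

Let $y$ be a pattern of positive probability on a subtree hanging from a
point $s$. Its \textbf{message} at $s$ is the function
\[
1+h_y(a)=P(y\mid X_s=a)/P(y).
\]
The function $h_y$ has mean zero, and $(1+h_y)/k$ is the posterior of
$X_s$ given $y$. The message is \textbf{neutral} if $h_y=0$. Crossing an
edge multiplies $h_y$ by $\theta_e$. Messages meeting at a vertex are
multiplied and then rescaled to mean one.

Put $f_i(a)=k\mathbf 1\{a=i\}-1$ and
$\langle h,h'\rangle=k^{-1}\sum_ah(a)h'(a)$. Then
$\langle f_i,f_j\rangle=f_i(j)$ and $f_i^2=k-1+(k-2)f_i$. A message
$1+wf_i$ has \textbf{strength} $w$. Two such messages, with the same $i$
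and strengths $v,w\in[0,1]$, combine to strength
\[
v\oplus w=\frac{v+w+(k-2)vw}{1+(k-1)vw}
=1-\frac{(1-v)(1-w)}{1+(k-1)vw}.
\tag{1}
\]
A leaf has strength one, so every constant pattern has a strength in
$[0,1]$.

The input of the reduction has size $N\ge2$, and all trees have $O(N)$
edges. We set $D=N^C$ for a sufficiently large integer $C=C(k)$, and use
the scales
\[
\eps_1=D^{-1},\qquad \eps_2=D^{-2},\qquad \eps_3=D^{-4},\qquad
\delta=D^{-5}.
\tag{2}
\]
The constants in $O$, $\Omega$, and $\Theta$ depend only on $k$. The
notation $\Ot$ also hides a factor $(N\ln D)^{O(1)}$. None of these
constants depends on $C$, so $\Ot(D^{-1/2})$ can be made smaller than any
fixed positive number. A tree has \textbf{scale} $\eps$ if all its lengths
are $\Theta(\eps)$.

\section{3. Prescribing an optimal tree}

In this section, $\eps$ is one of $\eps_1,\eps_2,\eps_3$. Let $z_0$ be the
all-zero pattern. For an edge $e$, let $z_e$ have state $0$ on one side of
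$e$ and state $1$ on the other.

\subsection{3.1. Localization}

Consider a reference tree whose lengths lie between $D^{-O(1)}$ and
$O(\eps)$. A probability distribution $\mu$ on partial patterns
\textbf{tracks} this tree at scale $\eps$ if it gives mass
$p_e+\Ot(\eps^2)$ to the orbit of each $z_e$, and gives all but
$\Ot(\eps^2)$ of its remaining mass to the orbit of $z_0$.

\textbf{Lemma 4 (Localization).} Suppose $\mu$ tracks a tree with leaf
distribution $P^\circ$ at scale $\eps$. Let $P$ be any distribution on
patterns with $\LL_{\bar\mu}(P)\ge\LL_{\bar\mu}(P^\circ)$. Then every
event $A$ satisfies
\[
\bigl|\sqrt{P(A)}-\sqrt{P^\circ(A)}\bigr|=\Ot(\eps).
\tag{3}
\]
If $P$ comes from a weighted tree, then each reference edge of length
$\Theta(\eps)$ has a counterpart in that tree, with the same split of the
leaves and the same length up to $\Ot(\eps^{3/2})$.

\textbf{Proof.} Sums in this proof range over complete patterns. In the
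reference tree, two or more edges change state with probability
$\Ot(\eps^2)$. Hence $\sum|\bar\mu-P^\circ|=\Ot(\eps^2)$. Every partial
pattern has $-\ln P^\circ(z)=\Ot(1)$, and the incomplete ones have total
mass $\Ot(\eps^2)$. The hypothesis therefore gives
\[
\sum\bar\mu\ln\frac{\bar\mu}{P}
\le\sum\bar\mu\ln\frac{\bar\mu}{P^\circ}+\Ot(\eps^2)=\Ot(\eps^2).
\]
The last step uses $a\ln(a/b)\le|a-b|(1-\ln b)$ for $a\in[0,1]$ and
$b\in(0,1]$. The quantity $(\sqrt a-\sqrt b)^2$ is at most both
$a\ln(a/b)-a+b$ and $|a-b|$. Thus $\sqrt P$ and $\sqrt{P^\circ}$ are each
within $\Ot(\eps)$ of $\sqrt{\bar\mu}$ in Euclidean norm, which proves
(3).

Two leaves at distance $d$ disagree with probability
$(1-1/k)(1-e^{-d})$. In the reference tree this is $\Ot(\eps)$. By (3),
all leaf distances in the two trees agree up to $\Ot(\eps^{3/2})$. For a
split $A|B$ of the leaves, consider Buneman's index [14],
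\[
\frac12\min_{a,a'\in A,\ b,b'\in B}
\bigl(d_{ab}+d_{a'b'}-d_{aa'}-d_{bb'}\bigr).
\tag{4}
\]
If an edge induces the split, (4) equals its length. Otherwise some path
$aa'$ meets some path $bb'$, and (4) is nonpositive. Comparing (4) in the
two trees proves the last claim. $\square$

\subsection{3.2. Pinning the parameters}

\textbf{Lemma 5 (Pinning).} Let $(T,\theta^\circ)$ have scale $\eps$, and
let $\nu$ be a measure on partial patterns with mass
$\gamma=\Ot(\eps^2)$. There are positive weights $m_0$ and $m_e$ with the
following property. Adding mass $m_0$ at $z_0$ and mass $m_e$ at each
$z_e$ turns $\nu$ into a probability distribution $\mu$ that tracks
$(T,\theta^\circ)$, and $(T,\theta^\circ)$ is the unique maximizer of
$\LL_\mu$ among weighted trees of all topologies.

\textbf{Proof.} On $T$, use the coordinates
$\eta_e=\ln[K_{\theta_e}(0,1)/K_{\theta_e}(0,0)]$. For a labeling $x$ of
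all vertices, let $\chi_e(x)$ indicate a change on $e$. Then
\[
P(z)=\frac{\sum_{x\text{ extending }z}\exp\bigl(\sum_e\eta_e\chi_e(x)\bigr)}
{k\prod_e\bigl(1+(k-1)e^{\eta_e}\bigr)},
\]
and therefore
\[
\nabla\ln P(z)=\E[\chi\mid z]-p,\qquad
\nabla^2\ln P(z)=\operatorname{Cov}(\chi\mid z)
-\operatorname{diag}\bigl(p_e(1-p_e)\bigr).
\tag{5}
\]
Consider the box in which every length is within a factor of two of its
reference value. On this box, conditional on $z_0$, the vector $\chi$ is
zero except with probability $\Ot(\eps^2)$. Conditional on $z_e$, it is
the indicator of $e$ except with probability $\Ot(\eps)$.

Put $\psi_e=\ln[P(z_e)/P(z_0)]$ and $m_0=1-\gamma-\sum_em_e$. Let
$J=\partial\psi/\partial\eta$, evaluated at $\theta^\circ$. The gradient
of $\LL_\mu$ vanishes at $\theta^\circ$ exactly when
\[
J^\top m=-(1-\gamma)\nabla\ln P(z_0)-\sum_z\nu(z)\nabla\ln P(z).
\tag{6}
\]
By (5), $J=I+\Ot(\eps)$, and the right side is $p^\circ+\Ot(\eps^2)$. Thus
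(6) has a unique solution, with $m_e=p_e^\circ+\Ot(\eps^2)$. The weights
are positive, and $\mu$ tracks the tree.

By Lemma 4, any weighted tree that does at least as well has topology $T$
and lies in the box. The conditional estimates above show that, throughout
the box,
\[
\nabla^2\LL_\mu=-\operatorname{diag}\bigl(p_e(1-p_e)\bigr)+\Ot(\eps^2).
\]
This matrix is negative definite, so the stationary point is the only
maximizer. $\square$

\subsection{3.3. Collapsing clades}

A \textbf{clade} is the set of leaves on one side of an edge. Let $u$ be
the endpoint of that edge away from the clade. \textbf{Restricting} to the
clade means taking the weighted subtree spanned by its leaves, which gives
their marginal distribution. \textbf{Collapsing} the clade means replacing
it by one leaf adjacent to $u$. The parameter of the new edge is the
strength at $u$ of a constant pattern on the clade.

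\textbf{Lemma 6 (Factorization).} Collapse disjoint clades $g=1,\ldots,m$,
attached at vertices $u_g$, and call the resulting distribution
$\widehat P$. Let $z$ be a pattern of positive probability, with
restrictions $z_g$. Let $A$ be a set of these clades containing all those
on which $z$ is nonconstant. Form $\widehat z$ from $z$ by omitting the
clades in $A$ and giving each other collapsed leaf the common state of its
clade. Then
\[
P(z)=k^{m-|A|}\,\widehat P(\widehat z)\,R(z)\prod_{g=1}^mP(z_g),
\qquad
R(z)=\E\Bigl[\prod_{g\in A}\bigl(1+h_{z_g}(X_{u_g})\bigr)
\Bigm|\widehat z\Bigr],
\tag{7}
\]
where the expectation is taken in the collapsed tree. If the patterns
$z_g$, $g\in A$, range independently and uniformly over their orbits, the
average of $R$ is one.

\textbf{Proof.} Given the states outside the clades, clade $g$ contributes
the independent factor $P(z_g)(1+h_{z_g}(X_{u_g}))$. If $z_g$ is constant
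with state $i$ and strength $\zeta$, then
$1+h_{z_g}=kK_\zeta(\cdot,i)$. Using this for $g\notin A$ gives (7). The
average of $h_y$ over an orbit is permutation invariant and has mean zero,
so it vanishes. $\square$

We use the last statement through Gibbs' inequality. If $R\ge0$ and
$R_0>0$ both have average one on a finite set, then
\[
\operatorname{avg}(R_0\ln R)\le\operatorname{avg}(R_0\ln R_0),
\qquad\text{with equality exactly when }R=R_0.
\tag{8}
\]

\section{4. Variables inside a tree}

\subsection{4.1. Switches}

We first build a small tree that can either transmit or conceal the state
of one leaf, depending on the states of the others.

\textbf{Lemma 7 (Switch).} For each $\eps\in\{\eps_1,\eps_2,\eps_3\}$
there is a rooted binary tree of scale $\eps$ with $k^2-k+1$ leaves,
called a \textbf{switch}. One leaf, the \textbf{port}, has edge parameter
$1-\eps$. There are two patterns, \textbf{open} and \textbf{closed}, both
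with state $0$ at the port, such that the following hold.
\begin{enumerate}
\item[(a)] A constant pattern has strength $\sigma=1-O(\eps^2)$ at the
root.
\item[(b)] Under the open pattern, every subtree branching off the path
from the port to the root sends a neutral message. The message at the root
has strength $\omega=(1-\eps)^{k-1}$.
\item[(c)] Given the closed pattern, the state is uniform at the root and
nonuniform at every other point.
\end{enumerate}

\textbf{Proof.} First construct a \textbf{comb} with leaves
$0,\ldots,k-1$. Let $v_0$ be leaf $0$. For $i\ge1$, let $v_i$ be the
parent of $v_{i-1}$ and leaf $i$, and give $v_{i-1}v_i$ the parameter
$1-\eps$. The root is $v_{k-1}$. We choose the other edges so that the
pattern with state $i$ at leaf $i$ is neutral at the root.

Suppose that, up to scaling, the message at $v_{i-1}$ is $1$ on
$\{0,\ldots,i-1\}$ and $q_{i-1}=O(\eps)$ elsewhere. This holds for $i=1$
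with $q_0=0$. After crossing $v_{i-1}v_i$, the message has the same form
with a new value $q_i=\Theta(\eps)$. Give the edge of leaf $i$ the
parameter $(1-q_i)/(1+(k-1)q_i)$. It sends a message proportional to $1$
at $i$ and $q_i$ elsewhere. The product is proportional to $1$ on
$\{0,\ldots,i\}$ and $q_i$ elsewhere. This continues the induction, and at
$i=k-1$ the message is neutral.

By (1), a constant pattern on the comb has root strength
$\sigma=1-O(\eps^2)$. To obtain the switch, replace each leaf $i\ge1$ by
the root of a new comb and divide the parameter of its edge by $\sigma$. A
constant pattern on the new comb then sends the same message as the old
leaf, which proves (a). Leaf $0$ is the port. The open pattern puts the
neutral pattern on every new comb, which proves (b). The closed pattern is
constantly $i$ on the $i$th new comb, so it is neutral at the root.

For the rest of (c), take a point $s$ other than the root. Let $a$ be the
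state of a leaf at or below $s$. The two subtrees of the root use disjoint
sets of states; let $b$ be a state used in the subtree not containing $s$.
Along the path from the root to $s$, the posterior odds of $a$ against $b$
are $\rho\rho'$, where $\rho$ and $\rho'$ are the corresponding ratios in
the messages from below and from above. Transmitting a message over a
positive length moves any such ratio other than one strictly toward one,
without reaching it. Since $a$ occurs below and $b$ does not, it follows
that $\rho>1$. As we descend an edge, $\rho$ strictly increases, while
$\rho'$ either does not decrease or stays above one. The odds equal one at
the root, so they exceed one at every later point. $\square$

We also call the images of these two patterns under state permutations
open and closed. For $l=1,2,3$, write $\sigma_l,\omega_l$ for the
strengths at scale $\eps_l$, and put $\vartheta_l=1-\eps_l$.

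\subsection{4.2. The backbone and the gadgets}

Join the roots of two complete binary trees of equal depth, a
\textbf{left} and a \textbf{right} half, and identify each of their leaves
with the root of a switch of scale $\eps_1$. Outside the switches, give
the edges incident to switch roots the parameter $\vartheta_1/\sigma_1$,
and all other edges the parameter
$\vartheta_1/(\vartheta_1\oplus\vartheta_1)$. This is the
\textbf{backbone}, and it has scale $\eps_1$. Its depth is chosen in
Section 5.2.

For $l=2,3$, a \textbf{slider} is a switch of scale $\eps_l$ whose root
$r_l$ is joined to one more leaf, the \textbf{tip}. The joining edge,
called the \textbf{rail}, has parameter $\vartheta_l^2$. The slider is
\textbf{outer} for $l=2$ and \textbf{inner} for $l=3$.

A \textbf{gadget} is a set of taxa consisting of the leaves of an outer
switch and the leaves of an inner slider. The latter are its
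\textbf{inner taxa}. The taxa of the reduction are the leaves of the
backbone, with each port replaced by its own gadget $g$. Let $u_g$ be the
neighbor of that port. A weighted tree on these taxa is
\textbf{admissible} if it satisfies two conditions.
\begin{enumerate}
\item[(A1)] Every gadget is a clade, and collapsing all gadgets gives the
backbone.
\item[(A2)] In the restriction to each gadget, the inner taxa form a
clade. Restricting further to that clade gives the inner slider, and
collapsing it gives the outer slider.
\end{enumerate}

These conditions leave two points of each gadget undetermined. One is the
point $s_3$ of the inner slider nearest to $r_2$. The other is the point
$s_2$ of the restricted gadget nearest to $u_g$. The gadget is
\textbf{standard} if $s_3$ lies on the inner rail and $s_2$ lies on the
segment $r_2s_3$, as in Figure 1.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[line width=.9pt,
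dot/.style={circle,fill,inner sep=1.6pt}]
\node[dot,label=above:$u_g$] (u) at (0,0) {};
\node[dot,label=above:$s_2$] (a) at (3,0) {};
\node[dot,label=above:$s_3$] (b) at (7,0) {};
\node[draw,inner sep=2.5pt,label=above:tip] (t) at (10,0) {};
\node[dot,label=right:$r_2$] (c) at (3,-1) {};
\node[dot,label=right:$r_3$] (d) at (7,-1) {};
\draw (u)--node[above]{$x_2$}(a)--node[above]{$x_3$}(b)
--node[above]{$\alpha_3$}(t);
\draw (a)--node[left]{$\beta_2$}(c);
\draw (b)--node[left]{$\beta_3$}(d);
\draw (3,-1)--(1.5,-2.4)--(4.5,-2.4)--cycle;
\draw (7,-1)--(5.5,-2.4)--(8.5,-2.4)--cycle;
\node at (3,-2.15) {\small outer switch};
\node at (7,-2.15) {\small inner switch};
\end{tikzpicture}

\textbf{Figure 1.} A standard gadget with its edge parameters. The points
$s_2$ and $s_3$ can slide.
\end{figure}

Let $\alpha_2$ be the strength that a constant pattern on the inner taxa
sends to $s_2$. For a standard gadget, admissibility says exactly that
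\[
\alpha_l\beta_l=\vartheta_l^2\quad(l=2,3),\qquad
x_3=\frac{\alpha_2}{\alpha_3\oplus\beta_3\sigma_3},\qquad
x_2=\frac{\vartheta_1}{\alpha_2\oplus\beta_2\sigma_2}.
\tag{9}
\]
Thus $\alpha_2$ and $\alpha_3$ determine the gadget. The \textbf{central
tree} has all gadgets standard with $\alpha_l=\beta_l=\vartheta_l$. Let
$T^\circ$ be its topology.

\subsection{4.3. The outputs of a gadget}

Define four permutation-invariant classes of patterns on a gadget. The
class $Y_0$ consists of the constant patterns. In $Y_1,Y_2,Y_3$, the outer
switch carries any closed pattern, and independently the inner taxa carry
any pattern of the following kind:
\[
\begin{array}{ll}
Y_1:&\text{the inner taxa are constant;}\\
Y_2:&\text{the inner switch is closed, and the tip is arbitrary;}\\
Y_3:&\text{the inner switch is open, and the tip agrees with its port.}
\end{array}
\]
The \textbf{label} of a gadget pattern is the state of the tip. A class is
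\textbf{pure} with strength $w$ if each of its patterns with label $i$
sends $1+wf_i$ to $u_g$. In an admissible tree, $Y_0$ is pure with
strength $w_0=\vartheta_1$. In a standard gadget, Lemma 7 shows that the
other classes are pure with strengths
\[
w_1=x(\alpha_3\oplus\beta_3\sigma_3),\qquad
w_2=x\alpha_3,\qquad
w_3=x(\alpha_3\oplus\beta_3\omega_3),
\tag{10}
\]
where $x=x_2x_3$. Let $w_j^\circ$ be the strengths in the central tree.
The \textbf{output} of a pure class $Y_j$ is $W_j=w_j/w_j^\circ$.

\textbf{Lemma 8 (Gadget outputs).} There are rational numbers
$\lambda\in(0,1/2)$ and $W_{\min}=1-\eps_2+O(\eps_2^2)$, common to all
gadgets, with the following properties.
\begin{enumerate}
\item[(a)] Suppose $Y_1$ and $Y_2$ are pure with nonzero strengths at a
gadget of an admissible tree. Then $Y_3$ is pure, all outputs are
positive, and
\[
W_3=(1-\lambda)W_1+\lambda W_2,\qquad W_1\ge W_{\min}.
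\tag{11}
\]
If $W_1\le1+\eps_2/2$, the gadget is standard.
\item[(b)] If $W_{\min}\le W_1\le1+\eps_2/2$ and
$|W_2/W_1-1|\le\eps_3/2$, exactly one standard gadget has outputs
$W_1,W_2$, and it depends continuously on them. Its edge $s_2r_2$ has
length $\Theta(W_1-W_{\min})$. Its other edges have positive finite
lengths.
\end{enumerate}

\textbf{Proof.} For $l=2,3$, put $c_l=\sigma_l\vartheta_l^2$ and
\[
\phi_l(\alpha)=\frac{\alpha}{\alpha\oplus(c_l/\alpha)}
=\frac{1+(k-1)c_l}{1+(k-2)c_l/\alpha+c_l/\alpha^2}.
\]
We have $\phi_l(1)=1$, and $\phi_l'=1+O(\eps_l)$ on $[\vartheta_l^2,1]$.
In a standard gadget, $\alpha_l$ lies in this interval, and (9)--(10) give
\[
w_1=\vartheta_1\phi_2(\alpha_2),\qquad w_2=w_1\phi_3(\alpha_3).
\tag{12}
\]
Define $W_{\min}=\phi_2(\vartheta_2^2)/\phi_2(\vartheta_2)$. Every
standard gadget has $W_1\ge W_{\min}$. In the range of (b), the equations
(12) have a unique solution, continuous in the outputs. It satisfies
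$1-\alpha_2=\Theta(\eps_2)$, and both $1-\alpha_3$ and $1-\beta_3$ are
$\Theta(\eps_3)$. The denominators in (9) are $1-O(\eps_3^2)$ and
$1-O(\eps_2^2)$, so $x_3,x_2\in(0,1)$. The edge $s_2r_2$ has length
$\ln(\alpha_2/\vartheta_2^2)=\Theta(W_1-W_{\min})$. This proves (b).

For (a), we first locate $s_2$. Fix a closed pattern on the outer switch,
and let the inner taxa be constantly $i$, for $i=0,\ldots,k-1$. Because
$Y_1$ is pure with nonzero strength, the $k$ posteriors at $s_2$ have the
form $(1+w'f_i)/k$, so their average is uniform. The $k$ posteriors at
$r_2$ also have uniform average, because the switch is neutral there.
Given $X_{r_2}$, the switch is independent of the inner taxa. Hence, at
any point of the switch, the average of the $k$ posteriors is the
posterior given the closed pattern alone. By Lemma 7(c), $s_2$ is not a
point of the outer switch other than its root.

The outer switch therefore sends a neutral message toward $u_g$ in all of
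$Y_1,Y_2,Y_3$, and can be ignored for these classes. What remains is the
inner slider, joined to $u_g$ from some point $s$ by a path with parameter
$x>0$. Repeat the preceding argument with $Y_2$, fixing the closed
patterns and varying the tip. It shows that $s$ lies on the inner rail.
Thus $Y_3$ is pure and (10) holds, with $\alpha_3,\beta_3$ now denoting
the parameters from $s$ to the tip and to $r_3$.

Put $B(v)=1+(k-1)\vartheta_3^2v$. Since $\alpha_3\beta_3=\vartheta_3^2$,
both $B(v)$ and
\[
B(v)\,(\alpha_3\oplus\beta_3v)=\alpha_3+\beta_3v+(k-2)\vartheta_3^2v
\]
are affine in $v$. Evaluating them at $v=0,\omega_3,\sigma_3$ gives
\[
w_3=(1-\lambda_0)w_1+\lambda_0w_2,\qquad
\lambda_0=\frac{1-\omega_3/\sigma_3}{B(\omega_3)}=\Theta(\eps_3).
\]
The central strengths satisfy the same identity. The equation in (11)
follows with $\lambda=\lambda_0w_2^\circ/w_3^\circ$.

If $s_2$ lies on the segment $r_2s_3$, then $s=s_3$ and the gadget is
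standard. Otherwise $s=s_2$. A constant pattern then has strength at most
$x$ at $u_g$, so $x\ge\vartheta_1$ and
$w_1\ge x\alpha_3\ge\vartheta_1\vartheta_3^2$. Since
$w_1^\circ=\vartheta_1(1-\eps_2+O(\eps_2^2))$, this gives
$W_1>1+\eps_2/2$ and completes (a). $\square$

\section{5. The reduction}

An \textbf{arithmetic system} has real variables $\xi_a$ and constraints
of the forms
\[
\xi_a=1,\qquad \xi_a+\xi_b=\xi_c,\qquad \xi_a\xi_b=\xi_c,\qquad
\xi_a\ge0.
\]
It has \textbf{size} $N$ if it has at most $N$ variables and constraints,
and every solution satisfies $|\xi_a|\le N$ for all $a$. We convert such a
system into an alignment in time polynomial in $N$.

\subsection{5.1. Arithmetic from weighted means}

A \textbf{mean system} has positive variables and constraints of four
types:
\[
\begin{array}{ll@{\qquad}ll}
\text{(M1)}&U=b,\quad b\in\{1,1-\delta\};&
\text{(M2)}&U''=(1-\lambda)U+\lambda U';\\[3pt]
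\text{(M3)}&1/U''=(1-\lambda)/U+\lambda/U';&
\text{(M4)}&U\le1.
\end{array}
\]

\textbf{Lemma 9 (Mean systems).} An arithmetic system of size $N$ can be
converted into a mean system with $O(N)$ variables and constraints, whose
solutions correspond bijectively to the original ones through
$U_a=1-\delta\xi_a$. Every variable is a continuous function of $\xi$ and
equals $1+O(N\delta)$. The constraints (M4) are $U_a\le1$, one for each
inequality $\xi_a\ge0$.

\textbf{Proof.} Introduce variables equal to $1$ and $1-\delta$. With
three new variables $U,U',U''$, the four constraints
\[
U'=(1-\lambda)\cdot1+\lambda A=(1-\lambda)U+\lambda B,\qquad
U''=(1-\lambda)\cdot1+\lambda A'=(1-\lambda)U+\lambda B'
\]
express the relation $A-B=A'-B'$. They determine the new variables, which
are $1+O(N\delta)$ whenever $A,B,A',B'$ are. The same construction with
(M3) expresses $1/A-1/B=1/A'-1/B'$.

Write each variable as $1+v$ and call $v$ its offset. The first relation
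lets us equate, add, and subtract offsets. In particular, from $1+v$ we
can form $1-v$. The second relation, in the form
\[
\frac1{1+v}-\frac1H=\frac1H-\frac1{1-v},
\]
then defines $H=1-v^2$. We can therefore form squares of offsets, and also
$4vv'=(v+v')^2-(v-v')^2$. With $v_a=-\delta\xi_a$ and $v_*=-\delta$, the
four kinds of original constraints become
\[
v_a=v_*,\qquad v_a+v_b=v_c,\qquad 4v_av_b=4v_cv_*,\qquad v_a\le0.
\]
Each uses a bounded number of uniquely determined auxiliary variables.
Every solution of the mean system thus gives a solution $\xi$. Conversely,
a solution $\xi$ gives offsets of order $N\delta$, so all variables are
positive. $\square$

\subsection{5.2. Links between gadgets}

The product of the backbone parameters between $u_g$ and $u_{g'}$ has the
same value $\Pi$ for every left gadget $g$ and right gadget $g'$. Its
denominator may be superpolynomial, so we put
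$\widetilde\Pi=\lfloor D^8\Pi\rfloor/D^8$. Define the \textbf{value} of a
pure class by
\[
V_j=(\Pi/\widetilde\Pi)\,W_j\ \text{ at a left gadget},\qquad
V_j=W_j\ \text{ at a right gadget}.
\]
Here $\Pi/\widetilde\Pi=1+O(D^{-8})$. The equation in (11) is homogeneous,
so it holds exactly for values as well.

A \textbf{link} specifies a class $Y_j$ at a left gadget $g$, a class
$Y_{j'}$ at a right gadget $g'$, and a target
$b\in\{1,1-\delta,W_{\min}\}$. An admissible tree \textbf{satisfies} the
link if both classes are pure and $V_j(g)V_{j'}(g')=b$. We represent the
mean system as follows. Targets are $1$ unless stated otherwise.
\begin{itemize}
\item For each variable $U$, take a left gadget $g_U$ and a right gadget
$g_U'$. Link each of $Y_1,Y_2$ at $g_U$ to each of $Y_1,Y_2$ at $g'_U$.
These links say that the two left classes have a common value, which we
call $U$, and that the two right classes have value $1/U$.
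\item For (M1), link $Y_1$ at $g_U$ to $Y_0$ at $g'_U$ with target $b$.
\item For (M2), take a new left gadget. Link its classes $Y_1,Y_2,Y_3$ to
$Y_1$ at $g'_U,g'_{U'},g'_{U''}$, respectively.
\item For (M3), do the same with a new right gadget and
$g_U,g_{U'},g_{U''}$.
\item For (M4), take a new right gadget. Link its classes $Y_1$ and $Y_2$
to $Y_1$ at $g_U$ with target $W_{\min}$.
\end{itemize}
Add trivial constraints (M2) and (M3) on the variable equal to $1$ until
the numbers of left and right gadgets equal the same power of two. This
fixes the depth of the backbone. There are $O(N)$ gadgets and links.

\textbf{Lemma 10 (Solutions as trees).} There is a continuous map
$\xi\mapsto\theta(\xi)$ on the solutions of the arithmetic system such
that the admissible trees satisfying all links are exactly those
equivalent to some $(T^\circ,\theta(\xi))$. Each $\xi_a$ is a rational
function of $\theta(\xi)$ with rational coefficients. Each inequality
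$\xi_a\ge0$ has its own internal edge, of length $\Theta(\delta\xi_a)$.
All other lengths are positive and finite.

\textbf{Proof.} Take an admissible tree satisfying all links. The classes
$Y_1,Y_2$ of every gadget occur in links, so Lemma 8(a) applies
everywhere. The values $U$ are positive and satisfy (M1), and (11) gives
(M2) and (M3). The gadget for (M4) has $W_1=W_{\min}/U\ge W_{\min}$, so
$U\le1$. Hence the values solve the mean system and come from a solution
$\xi$.

For any solution $\xi$, the links prescribe outputs
$W_1,W_2=1+O(N\delta)$, except at the gadgets for (M4), where
$W_1=W_2=W_{\min}/U_a$. These outputs lie in the range of Lemma 8(b),
because $N\delta/\eps_3=N/D$ is small. They determine standard gadgets,
which define $\theta(\xi)$ and satisfy every link. By Lemma 8(a), every
gadget with these outputs is standard, so there are no other trees.

The identity $1-\delta\xi_a=V_1(g_{U_a})$ recovers $\xi_a$ rationally.
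Finally, $W_1-W_{\min}$ is $\Theta(\delta\xi_a)$ at the gadget for
$U_a\le1$ and is positive at the remaining gadgets. Lemma 8(b) gives the
lengths. $\square$

\subsection{5.3. The alignment}

We define a distribution $\mu$ on patterns as a weighted sum of blocks.
Each block has at most two \textbf{active} gadgets. In a block with an
active gadget, the other taxa are filled in by the following
\textbf{context}. Each backbone switch carrying an active gadget takes the
open pattern of Lemma 7 on its nonport leaves. Every other backbone switch
takes the closed pattern, and its gadget is constantly $0$.

The blocks are added in four stages, from lightest to heaviest.
\begin{enumerate}
\item \textbf{Link blocks.} Each link has a block of weight $\eps_3^2$ in
which its two gadgets are active. Relative to the uniform distribution on
$Y_j\times Y_{j'}$, a pair of patterns with labels $i,i'$ has density
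\[
R_0=1+c\,f_i(i'),\qquad
c=b\,\widetilde\Pi\,w_j^\circ w_{j'}^\circ\in(0,1).
\tag{13}
\]
Both marginals are uniform.
\item \textbf{Inner blocks.} For a gadget $g$, let $\nu$ record the
nonconstant patterns on its inner taxa in stage 1, with their weights.
Apply Lemma 5 to the inner slider. For each edge $e$, add a block of
weight $m_e$ in which only $g$ is active. Its outer switch has a uniformly
random closed pattern. Independently, its inner pattern is uniform on the
orbit of $z_e$.
\item \textbf{Outer blocks.} For a gadget $g$, let $\nu$ record its
nonconstant patterns in stages 1--2. Regard them as partial patterns on
the outer slider: the tip takes the common state of the inner taxa, or is
omitted if they disagree. Apply Lemma 5 to the outer slider. For each edge
$e$, add a block of weight $m_e$ in which only $g$ is active. Its pattern
is uniform on the orbit of $z_e$, with all inner taxa copying the outer
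tip.
\item \textbf{Backbone blocks.} Let $\nu$ record the contexts of stages
1--3, as partial patterns on the backbone with the active ports omitted.
Apply Lemma 5 to the backbone. Add $z_0$ with weight $m_0$ and each $z_e$
with weight $m_e$. All taxa of a gadget copy its port, and no gadget is
active.
\end{enumerate}
Stage 1 has mass $\Ot(\eps_3^2)$, stages 1--2 have mass
$\Ot(\eps_3)=\Ot(\eps_2^2)$, and stages 1--3 have mass
$\Ot(\eps_2)=\Ot(\eps_1^2)$. Each use of Lemma 5 is therefore valid, and
the last one makes the total mass one.

Appendix A shows that all pattern weights in all blocks have a common
denominator $D^{O(1)}$. We can therefore list an alignment of
$M=N^{O(1)}$ columns with empirical distribution $\bar\mu$. On weighted
trees, its log likelihood is $M\LL_\mu$.

\subsection{5.4. An exact likelihood bound}

\textbf{Lemma 11 (Likelihood bound).} One can compute in polynomial time a
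rational $\tau>0$ such that every weighted tree has $\Lambda\le\tau$.
Equality holds exactly for the admissible trees that satisfy all links.

\textbf{Proof.} We may ignore trees of likelihood zero. Let $\mu_g$ and
$\mu_g^{\rm in}$ be the marginals of $\mu$ on gadget $g$ and on its inner
taxa. Let $\mu_g^{\rm out}$ and $\mu^{\rm bb}$ be the induced
distributions of partial patterns on the outer slider and the backbone,
formed as in stages 3 and 4. A block not used in pinning a slider is
constant on that slider. Hence, up to state permutations,
$\mu_g^{\rm in}$, $\mu_g^{\rm out}$, and $\mu^{\rm bb}$ are exactly the
distributions produced by Lemma 5.

First consider a weighted tree on the taxa of one gadget, with
distribution $P_g$, in which the inner taxa form a clade. Lemma 6 gives
\[
\LL_{\mu_g}(P_g)=\text{const}
+\LL_{\mu_g^{\rm in}}(P_g^{\rm in})
+\LL_{\mu_g^{\rm out}}(\widehat P_g)+\E_{\mu_g}\ln R_g,
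\tag{14}
\]
where $P_g^{\rm in}$ is the inner marginal and the constant comes from the
powers of $k$. The two middle terms are uniquely maximized by the two
sliders. The factor $R_g$ is one when the inner taxa are constant.
Otherwise the outer switch is closed, and given its pattern, the law of
the inner pattern is permutation invariant. By (8), the last term is at
most zero. It equals zero when $\widehat P_g$ is the outer slider, since a
closed switch is neutral. Thus (14) is largest exactly when (A2) holds.

The distribution $\mu_g$ tracks the central tree, restricted to $g$, at
scale $\eps_2$. Indeed, the edges of this restriction agree in length with
those of the outer slider up to $O(\eps_2^2)$, apart from additional edges
of length $\Theta(\eps_2^2)$. By Lemma 4, a tree in which the inner taxa
are not a clade does worse than this restriction. So (A2) characterizes
the maximizers of $\LL_{\mu_g}$ among all weighted trees on the gadget.

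Next consider a weighted tree on all taxa in which every gadget is a
clade. Apply Lemma 6 in each block, with $A$ the set of active gadgets:
\[
\LL_\mu(P)=\text{const}+\LL_{\mu^{\rm bb}}(\widehat P)
+\sum_g\LL_{\mu_g}(P_g)+\E_\mu\ln R.
\tag{15}
\]
The backbone term is largest exactly under (A1). In the last term, (8)
lets us replace $R$ by $R_0$ from (13) in link blocks, and by $R_0=1$ in
all other blocks. Replacing every term by its upper bound gives a number
$\LL^\circ$. Put $\tau=\exp(M\LL^\circ)$. This is a product, over the $M$
columns, of powers of $k$, values of $R_0$, and probabilities of partial
patterns on the backbone and sliders. It is rational, and pruning [1]
computes it in polynomial time.

The bound applies in particular to the central tree, which $\mu$ tracks at
scale $\eps_1$. By Lemma 4, a tree in which some gadget is not a clade
does worse than the central tree. Hence $\Lambda\le\tau$ for all weighted
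trees, with equality exactly when the tree is admissible and $R=R_0$ in
every block.

It remains to interpret $R=R_0$ in an admissible tree. Under a context,
all closed switches and all side subtrees of open switches send neutral
messages. If only $g$ is active, $X_{u_g}$ is therefore conditionally
uniform and $R=1$. In a link block, $(X_{u_g},X_{u_{g'}})$ has conditional
law $K_\Pi/k$, so $R=1+\Pi\langle h_y,h_{y'}\rangle$. The condition
becomes
\[
\Pi\langle h_y,h_{y'}\rangle=c\,f_i(i')
\quad\text{for all }y\in Y_j,\ y'\in Y_{j'}\text{ with labels }i,i'.
\tag{16}
\]
Suppose (16) holds. The functions $h_{y'}$ are nonzero and form a
permutation-invariant set. Subtracting from one of them its image under a
suitable transposition gives a nonzero multiple of some $f_a-f_{a'}$, so
they span all functions of mean zero. Thus (16) determines $h_y$ from the
label $i$ alone. This function is fixed by all permutations fixing $i$, so
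it equals $wf_i$, and $w$ is independent of $i$ by symmetry. Hence $Y_j$
is pure, and likewise $Y_{j'}$. For pure classes, (16) says
$\Pi w_j(g)w_{j'}(g')=c$, which is $V_j(g)V_{j'}(g')=b$. So (16) holds
exactly when the link is satisfied. $\square$

\subsection{5.5. Completeness, universality, and topology comparison}

By Lemmas 10--11, the weighted trees with $\Lambda\ge\tau$ are exactly
those equivalent to some $(T^\circ,\theta(\xi))$. A system of integer
polynomial equations and weak inequalities becomes an arithmetic system
when we name each intermediate result in the evaluation of its
polynomials. The new variables are polynomials in the old ones, so the
solution set is unchanged up to homeomorphism.

\textbf{Proof of Theorem 1.} The class $\ER$ contains every problem whose
real witnesses can be verified in polynomial time on a real RAM [15]. Here
the witness is a weighted tree, and pruning computes its likelihood with
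polynomially many arithmetic operations. Both problems are therefore in
$\ER$.

For hardness, we use ETR-INV, which asks whether equations of the forms
$x=1$, $x+y=z$, and $xy=1$ have a common solution with all variables in
$[1/2,2]$. This problem is $\ER$-complete [11]. An instance, together with
its range inequalities, gives an arithmetic system of linear size. It is
solvable exactly when $\Lambda^\star(T^\circ)\ge\tau$, and exactly when
some topology attains $\tau$. Appendix B shows that no reversible rate
matrix other than the symmetric one attains $\tau$, which proves the
statement about fitted matrices. $\square$

\textbf{Proof of Theorem 2.} A compact semialgebraic set is homeomorphic
to a finite simplicial complex [16, Theorem 9.2.1]. Such a complex is the
solution set of
\[
x_a\ge0,\qquad \sum_ax_a=1,\qquad
\prod_{a\in F}x_a=0\quad\text{for each nonface }F.
\]
The corresponding arithmetic system has size $N$ for some $N$. It is
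solvable, so the maximum likelihood is $\tau$. By Lemma 10,
$\xi\mapsto\theta(\xi)$ is a homeomorphism onto the set of optimal
parameters on $T^\circ$, and every optimal tree is equivalent to one of
these.

If $S$ is defined by equations over $\mathbb Q$, use those equations
instead. There are no inequalities, so every length is positive and no
other topology is optimal. For a real algebraic number, use its minimal
polynomial and a rational interval that isolates it and contains it in its
interior. The solution is unique and both inequalities are strict. The
optimal tree is then unique, and Lemma 10 expresses the number rationally
in its parameters. $\square$

\textbf{Proof of Theorem 3.} Given an ETR-INV instance, keep only its
range inequalities. Introduce a variable $\xi_*$ equal to the sum of the
squared residuals of its equations, and add the redundant inequality
$\xi_*\ge0$. This system has linear size and is always solvable, so
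$T^\circ$ is optimal with likelihood $\tau$. Obtain $T'$ by an NNI across
the edge belonging to $\xi_*\ge0$. Some weighting of $T'$ is equivalent to
$(T^\circ,\theta(\xi))$ exactly when that edge has length zero, that is,
when $\xi_*=0$. Hence $T'$ is optimal, or equivalently
$\Lambda^\star(T')\ge\Lambda^\star(T^\circ)$, exactly when the instance is
solvable.

For the last statement, use the system
\[
2\xi_0=1,\qquad \xi_{a+1}=\xi_a^2\quad(0\le a\le m),\qquad
\xi_{m+1}\ge0.
\]
The edge of the inequality has length $0<t\le2^{-2^{m+1}}$, so $T^\circ$
is the only optimal topology. Setting this length to zero gives a
distribution realized on the NNI neighbor $T'$ across that edge. Each
column probability decreases by at most $t$, and was at least
$\tau\ge2^{-m^{O(1)}}$. For large $m$, the log likelihood therefore
decreases by at most $2Mt/\tau<2^{-2^m}$. $\square$

\section{6. Discussion}

Together with [2], Theorem 1 shows a wide gap between approximate and
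exact likelihood fitting. The negative log likelihood on a fixed tree can
be approximated within any fixed factor greater than one in polynomial
time, while the exact problem is as hard as solving real polynomial
systems. Freeing the topology does not raise the exact complexity further.

These are worst-case statements. Our alignments have polynomial but very
large length, and they are not samples from the model, so they do not
conflict with local guarantees for model-generated data [9]. The optima
are nevertheless ordinary trees. Their branches are short, and they are
all positive unless an encoded inequality is tight.

Several cases remain open. The switches use the symmetry among states, so
the proof does not cover a prescribed asymmetric rate matrix. It also does
not cover a molecular clock, rate variation across sites, or the general
Markov model. For fitted rate matrices we prove only hardness, since the
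matrix exponential makes membership in $\ER$ unclear.

\section{AI-use disclosure}

An AI system, Claude, produced the results, proofs, and text of this
paper.

\section{Appendix A. Integer multiplicities}

Call a number \textbf{simple} if it is the value at $D$ of a rational
function over $\mathbb Q$ from a finite list that depends only on $k$. We
enlarge the list a bounded number of times. Integer combinations of simple
numbers have a common denominator $D^{O(1)}$. Sums of such combinations,
and products of boundedly many of them, are again of this kind. It
suffices to show that every pattern weight is such a combination.

Switches, sliders, and gadgets have bounded size. Their reference
parameters, the numbers $w_j^\circ$ and $W_{\min}$, and the reciprocal
sizes of their orbits and classes are simple. Since $\widetilde\Pi$ is an
integer multiple of $D^{-8}$, the link weights have the required form. The
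other weights come from three successive rounds of equation (6). We must
therefore show that the entries of $J^{-1}$ and of the gradients in (6)
are simple. This is immediate for a slider, so consider the backbone.

If $1+h$ and $1+h'$ are the messages at the two ends of an edge $e$, each
coming from its own side, then
\[
\frac{\partial\ln P(z)}{\partial\theta_e}
=\frac{\langle h,h'\rangle}{1+\theta_e\langle h,h'\rangle}.
\]
Under $z_0$, the parameters of Section 4.2 ensure, by induction, that
every vertex outside the switches receives strength $\vartheta_1$ along
all three edges. All switches then receive the same message, so every
message in the backbone has simple entries. Under a context, with the
active ports omitted, every switch sends a neutral message and hence also
receives one. The messages inside it depend only on whether it is open or
closed. Since $d\theta_e/d\eta_e$ is simple, all gradients in (6) have
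simple entries.

For $J^{-1}$, take an internal vertex with edges $e_1,e_2,e_3$. Under
$z_0$, the message arriving along $e_i$ is proportional to
$(1,q_i,\ldots,q_i)$. For all parameters near the reference point,
\[
\psi_{e_1}=\ln\frac{q_1+q_2q_3+(k-2)q_1q_2q_3}{1+(k-1)q_1q_2q_3},
\]
and symmetrically for $e_2,e_3$. At the reference point, the $q_i$ are
simple and of order $\eps_1$. The Jacobian of these three functions with
respect to $(\ln q_i)$ is $I+O(\eps_1)$. Thus each differential $dq_i$ is
a combination of $d\psi_{e_1},d\psi_{e_2},d\psi_{e_3}$ with simple
coefficients.

Now let $e=vv'$ with $v$ internal. Its parameter is the strength arriving
at $v$ along $e$, divided by the $\oplus$-combination of the other two
strengths arriving at $v'$. The divisor is one if $v'$ is a leaf. Each
strength has the form $(1-q)/(1+(k-1)q)$. Differentiating expresses
$d\eta_e$ as a combination of at most five differentials $d\psi_{e'}$ with
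simple coefficients. These coefficients form row $e$ of $J^{-1}$, as
required.

All weights can be computed by exact rational linear algebra. Take $M$ to
be $k!$ times their least common denominator. Every permuted copy of every
block pattern then has an integer multiplicity, and $M=D^{O(1)}$.

\section{Appendix B. Fitted rate matrices}

Let $Q$ be an irreducible reversible rate matrix with stationary
distribution $\pi$, and let edge $e$ have transition matrix $e^{t_eQ}$.
Put $\Phi_{ij}=\pi_iQ_{ij}=\Phi_{ji}$ for $i\ne j$. Rescale $Q$ and the
lengths so that $\sum_{i\ne j}\Phi_{ij}=(k-1)/k$. The pair
$\kappa=(\pi,\Phi)$ lies in an affine space on which the state
permutations act. Their only fixed point $\kappa^\circ$ has $\pi_i=1/k$
and $\Phi_{ij}=1/k^2$. It gives the symmetric model of Section 2.

\textbf{Proposition 12 (Symmetry is forced).} For the alignment of Section
5.3, every tree and reversible rate matrix with likelihood at least $\tau$
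has $\kappa=\kappa^\circ$.

\textbf{Proof.} Write $\eps=\eps_1$. The candidate does at least as well
as the central tree, so (3) applies. One-leaf events give
$\pi_i=1/k+\Ot(\eps)$. Take two leaves at distance $d$ in the candidate
and $d^\circ$ in the central tree. For $i\ne j$, (3) gives
\[
\pi_i(e^{dQ})_{ij}=d^\circ/k^2+\Ot(\eps^{3/2}).
\]
In particular, $e^{dQ}=I+\Ot(\eps)$. A reversible $Q$ is diagonalizable
with real spectrum, so the logarithm series gives
$dQ=e^{dQ}-I+\Ot(\eps^2)$. Hence
$d\Phi_{ij}=d^\circ/k^2+\Ot(\eps^{3/2})$. Summing over $i\ne j$ yields
$d=d^\circ+\Ot(\eps^{3/2})$. A pair with $d^\circ=\Omega(\eps)$ then shows
that $\kappa=\kappa^\circ+\Ot(\eps^{1/2})$. By (4), each backbone split is
induced by a candidate edge of length $\Theta(\eps)$. The total length
$t_{\rm tot}$ is $\Ot(\eps)$.

Fix the topology and lengths, and vary the rate parameters along the
segment from $\kappa^\circ$ to $\kappa$, with direction
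$\dot\kappa=(\dot\pi,\dot\Phi)$. The constant pattern with state $i$, and
the pattern with states $i\ne j$ across a backbone split $e$, have
probabilities
\[
\pi_i-t_{\rm tot}\sum_{j\ne i}\Phi_{ij}+\Ot(\eps^2)
\qquad\text{and}\qquad
t_e\Phi_{ij}+\Ot(\eps^2).
\]
The errors are the terms of degree at least two in the lengths, so their
first two derivatives in $\kappa$ obey the same bounds. The leading terms
are affine in $\kappa$. The second derivatives of the logarithms along the
segment are therefore at most
\[
-\Omega(\dot\pi_i^2)+\Ot(\eps^2)\|\dot\kappa\|^2
\qquad\text{and}\qquad
-\Omega(\dot\Phi_{ij}^2)+\Ot(\eps)\|\dot\kappa\|^2.
\]
Under $\bar\mu$, these patterns have weights $\Theta(1)$ and
$\Theta(\eps)$, respectively.

The remaining patterns have total weight $\Ot(\eps^2)$. Each nonzero
transition probability is $1+O(t_e)$ or $t_e(Q_{ij}+O(t_e))$, and its
first two derivatives in $\kappa$ are $O(1)$ times its value. The same
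holds for the root probabilities. A pattern probability is a sum of
products of $O(N)$ such factors, so its logarithm has second derivative
$\Ot(1)\|\dot\kappa\|^2$. Altogether, the second derivative of
$\LL_{\bar\mu}$ along the segment is at most
\[
-\Omega\bigl(\|\dot\pi\|^2+\eps\|\dot\Phi\|^2\bigr)
+\Ot(\eps^2)\|\dot\kappa\|^2,
\]
which is negative if $\kappa\ne\kappa^\circ$.

Because $\bar\mu$ is permutation invariant, so is the gradient in $\kappa$
at $\kappa^\circ$. The tangent space has no nonzero invariant vector, so
this gradient vanishes. If $\kappa\ne\kappa^\circ$, replacing $\kappa$ by
$\kappa^\circ$ would therefore raise the likelihood above $\tau$,
contradicting Lemma 11. $\square$

\section{References}
\begingroup\small\raggedright

[1] Joseph Felsenstein. Evolutionary trees from DNA sequences: A maximum
likelihood approach. \emph{Journal of Molecular Evolution} 17:368--376,
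1981.

[2] Mohammad-Hadi Foroughmand-Araabi and Sama Goliaei. Small maximum
likelihood on fixed Cavender--Farris--Neyman trees: An approximation
scheme and limits to fully polynomial approximation. arXiv:2611.15784,
2026.

[3] S\'ebastien Roch. A short proof that phylogenetic tree reconstruction
by maximum likelihood is hard. \emph{IEEE/ACM Transactions on
Computational Biology and Bioinformatics} 3(1):92--94, 2006.

[4] Benny Chor and Tamir Tuller. Finding a maximum likelihood tree is
hard. \emph{Journal of the ACM} 53(5):722--744, 2006.

[5] Kaoru Fukami and Yoshio Tateno. On the maximum likelihood method for
estimating molecular trees: Uniqueness of the likelihood point.
\emph{Journal of Molecular Evolution} 28:460--464, 1989.

[6] Mike Steel. The maximum likelihood point for a phylogenetic tree is
not unique. \emph{Systematic Biology} 43(4):560--564, 1994.

[7] Benny Chor, Michael D. Hendy, Barbara R. Holland, and David Penny.
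Multiple maxima of likelihood in phylogenetic trees: An analytic approach.
\emph{Molecular Biology and Evolution} 17(10):1529--1541, 2000.

[8] Vu Dinh and Frederick A. Matsen IV. The shape of the one-dimensional
phylogenetic likelihood function. \emph{Annals of Applied Probability}
27(3), 2017. arXiv:1507.03647.

[9] David Clancy Jr., Hanbaek Lyu, and Sebastien Roch. Likelihood
landscape of binary latent model on a tree. arXiv:2501.17622, 2025.

[10] Marcus Schaefer, Jean Cardinal, and Tillmann Miltzow. The existential
theory of the reals as a complexity class: A compendium.
arXiv:2407.18006, 2024.

[11] Mikkel Abrahamsen, Anna Adamaszek, and Tillmann Miltzow. The art
gallery problem is $\exists\mathbb R$-complete. STOC, 2018.
arXiv:1704.06969.

[12] Tillmann Miltzow and Reinier F. Schmiermann. On classifying
continuous constraint satisfaction problems. arXiv:2106.02397, 2021.

[13] Nikolai E. Mn\"ev. The universality theorems on the classification
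problem of configuration varieties and convex polytopes varieties. In
\emph{Topology and Geometry: Rohlin Seminar}, Lecture Notes in Mathematics
1346:527--543, 1988.

[14] Peter Buneman. The recovery of trees from measures of dissimilarity.
In \emph{Mathematics in the Archaeological and Historical Sciences},
387--395. Edinburgh University Press, 1971.

[15] Jeff Erickson, Ivor van der Hoog, and Tillmann Miltzow. Smoothing the
gap between NP and $\exists\mathbb R$. FOCS, 2020.

[16] Jacek Bochnak, Michel Coste, and Marie-Fran\c{c}oise Roy. \emph{Real
Algebraic Geometry}. Springer, 1998.

[17] Serkan Ho\c{s}ten, Amit Khetan, and Bernd Sturmfels. Solving the
likelihood equations. \emph{Foundations of Computational Mathematics}
5:389--407, 2005.

\endgroup
\end{document}
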